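# Position-space irreversibility in active matter: from effective equilibrium to the athermal limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active Brownian and run-and-tumble particles are often observed through their positions alone. We compute the entropy production rate of such trajectories in two limits, for any number of interacting particles in any dimension, without expanding in the self-propulsion speed. When the persistence time vanishes at fixed diffusivities, particles subject to conservative forces approach an equilibrium dynamics. We prove that their entropy production rate nevertheless tends to a strictly positive constant, set by the Fisher information of a free trajectory. When thermal noise vanishes at fixed persistence, we obtain the leading term of the rate as an explicit steady-state average. In both limits, the error per particle is controlled by a local moment of the forces.

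## 1. Introduction

Bacteria and self-propelled colloids move by consuming fuel, and their complete dynamics has an obvious arrow of time. A tracking experiment, however, typically records positions and nothing else. Whether time-reversal symmetry (TRS) is broken in such a record is a separate question, which determines how far an equilibrium description of the data can be trusted.

O'Byrne, Kafri, Tailleur and van Wijland [1] organize their review around this distinction. They show that a free active particle is reversible in position space, that forces generically reveal its activity, and that an effective equilibrium is recovered when the persistence time $\tau$ vanishes. They also point out that no general expression is available for the position-space entropy production rate $\tilde\sigma$ in the presence of forces.

Most is known for Gaussian self-propulsion. For active Ornstein–Uhlenbeck particles (AOUPs), $\tilde\sigma$ vanishes in harmonic traps and is otherwise of order $\tau^2$, with or without thermal noise [2–4]. For non-Gaussian self-propulsion, the closest work is that of Knight, Kaveh and Pruessner [5] and of Knight and Pruessner [6]. They expand $\tilde\sigma$ in powers of the speed for one particle in one dimension, and Ref. [6] evaluates the leading term for a harmonically trapped run-and-tumble particle (RTP). We are not aware of a non-perturbative expression for RTPs or active Brownian particles (ABPs) in a general force field.

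We start in section 2 from an exact identity that trades the reversal of time for a reversal of the forces. Section 3 contains the main result: a formula for $\tilde\sigma$ as $\tau\to0$, valid at every Péclet number. It shows that the effective-equilibrium limit does not restore TRS in the sense of entropy production. We then turn in section 4 to weak thermal noise at arbitrary persistence. Complete proofs are given in the appendices.

## 2. TRS in position space: hidden orientations and reversed forces

### 2.1 Model and entropy production rate.

Consider $N$ particles in $d\ge1$ dimensions, with unit mobility:

$$d\mathbf r_i=[\mathbf F_i(\mathbf r)+\mathbf v_i]\,dt+\sqrt{2D}\,d\mathbf W_i,\qquad \mathbf v_i=v_0\mathbf u_i. \tag{1}$$

Here $v_0,D>0$ and the $\mathbf W_i$ are independent Brownian motions. The unit vectors $\mathbf u_i$ evolve independently, by fully randomizing tumbles at rate $\alpha$ and by rotational diffusion with coefficient $\Gamma$. ABPs have $\alpha=0$ and RTPs have $\Gamma=0$. In $d=1$, $u_i=\pm1$ and $\Gamma=0$. We define

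$$\tau=\frac1{\alpha+(d-1)\Gamma},\quad D_a=\frac{v_0^2\tau}{d},\quad D_{\rm eff}=D+D_a,\quad {\rm Pe}=\frac{D_a}{D}. \tag{2}$$

The force $\mathbf F=(\mathbf F_i)$ is smooth and may include external, pairwise, many-body and non-conservative terms. The particles live on a torus or in $\mathbb R^d$. In the latter case, we assume that the first three derivatives of $\mathbf F$ are bounded and that $\mathbf r\cdot\mathbf F\le C-c|\mathbf r|^2$ with $c>0$. Angular brackets denote steady-state averages.

Our error bounds involve the forces only through

$$M=\frac1N\sum_i\langle g_i^3\rangle,\qquad g_i=1+|\mathbf F_i|+\sum_{n=1}^3\sum_{j_1,\dots,j_n}(1+|\mathbf F_{j_1}|)\,|\nabla_{j_1}\cdots\nabla_{j_n}\mathbf F_i|. \tag{3}$$

For a given system, $M$ stays bounded in both limits considered below (Appendix D). It is also bounded independently of $N$ for bounded-degree networks and for mean-field interactions, provided the individual forces and their derivatives are bounded. For smooth finite-range pair forces, it is controlled by the sixth moment of the local particle number.

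Let $P$ be the steady-state law of the positions on $[0,T]$, and let $P^R$ be its time reversal. With $H$ the Kullback–Leibler divergence, we set

$$\Sigma_T=H(P|P^R). \tag{4}$$

We write $\tilde\sigma$ for any limit point of $\Sigma_T/T$ as $T\to\infty$. All our statements hold for every such limit point.

### 2.2 Reversing time, reversing forces.

Let $Q$ be the law of the positions when $\mathbf F$ is replaced by $-\mathbf F$. Its initial positions are distributed as under $P$, and its initial orientations are independent and uniform. As shown in Appendix A, for any value of the parameters,

$$\Sigma_T=K_T+T\langle\nabla\cdot\mathbf F\rangle+O(1),\qquad K_T=H(P|Q), \tag{5}$$

where the remainder is bounded in $T$. A related one-particle representation is the starting point of the expansion in [6].

Irreversibility thus depends on how quickly an observer can tell $\mathbf F$ from $-\mathbf F$. Suppose that the orientations were recorded and flipped under time reversal. The same identity and Girsanov's theorem would then give the familiar rate

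$$\sigma_{\rm odd}=\frac{\langle|\mathbf F|^2\rangle}{D}+\langle\nabla\cdot\mathbf F\rangle\ \ge\ \tilde\sigma .$$

## 3. The $\tau\to0$ limit: effective equilibrium without TRS

We now send $\tau\to0$ at fixed $D$, $D_a$ and $\alpha\tau$. The positions then approach a passive diffusion with force $\mathbf F$ and diffusivity $D_{\rm eff}$ [1,7]. We denote its steady-state averages by $\langle\cdot\rangle_0$. Its entropy production rate is

$$\sigma_0=\frac{\langle|\mathbf F|^2\rangle_0}{D_{\rm eff}}+\langle\nabla\cdot\mathbf F\rangle_0,$$

which vanishes for conservative forces.

> **Fisher information of a free trajectory.** Consider one free particle with a uniform initial orientation, $\mathbf Y(t)=\int_0^t\mathbf v\,ds+\sqrt{2D}\,\mathbf W(t)$. Adding a small constant drift $\mathbf h$ multiplies the probability of a path on $[0,L]$ by $1+\mathbf h\cdot\mathbf S_L+O(h^2)$. By Girsanov's theorem, this "score" is
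>
> $$\mathbf S_L=(2D)^{-1/2}\,\mathbb E[\mathbf W(L)\mid \mathbf Y_{[0,L]}]. \tag{6}$$
>
> We define
>
> $$I_L=\frac{\mathbb E|\mathbf S_L|^2}{d},\qquad I=\lim_{L\to\infty}\frac{I_L}{L},\qquad \mathcal J=2D_{\rm eff}\,I. \tag{7}$$
>
> The limit exists (Appendix B). The number $\mathcal J$ depends only on $d$, Pe and $\alpha\tau$. It is a path analogue of the standardized Fisher information used in central limit theorems [8]. It equals one when the net displacement is an asymptotically optimal estimator of the drift, as it is for Brownian motion.

### 3.1 A general expression for $\tilde\sigma$.

Over a few persistence times, the force acts as a constant drift. Two opposite drifts $\pm\mathbf F$ can be distinguished at a rate $\frac12I|2\mathbf F|^2$. Appendices C and D turn this observation into the following statement.

**Result 1.** *There are constants $C$ and $\tau_0$, depending only on $d$, $D$, $D_a$ and $\alpha\tau$, such that for every $N$, every $\mathbf F$ and every $\tau\le\tau_0$,*

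$$\left|\tilde\sigma-\frac{\mathcal J}{D_{\rm eff}}\langle|\mathbf F|^2\rangle-\langle\nabla\cdot\mathbf F\rangle\right|\le CNM\,\tau^{1/4}\log\frac1\tau. \tag{8}$$

*If $\mathbf F=-\nabla V$, then also*

$$\left|\tilde\sigma-(\mathcal J-1)\langle\nabla^2V\rangle\right|\le CNM\,\tau^{1/4}\log\frac1\tau. \tag{9}$$

*For fixed $N$ and $\mathbf F$,*

$$\lim_{\tau\to0}\tilde\sigma=\sigma_0+\frac{\mathcal J-1}{D_{\rm eff}}\,\langle|\mathbf F|^2\rangle_0. \tag{10}$$

All the details of the self-propulsion enter through one number, which is a property of a single free particle. For conservative forces, it multiplies a Boltzmann average at temperature $D_{\rm eff}$.

### 3.2 The anomalous term never vanishes.

The last term of Eq. (10) is controlled by the following bounds, proved in Appendix E.

**Result 2.** *There is a constant $c>0$, depending only on $d$ and $\alpha\tau$, such that for every ${\rm Pe}>0$,*

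$$c\left(\frac{\rm Pe}{1+{\rm Pe}}\right)^4\le\mathcal J-1\le{\rm Pe}. \tag{11}$$

*Moreover, as ${\rm Pe}\to\infty$,*

$$\mathcal J=\frac{\rm Pe}{d}\left[1+O({\rm Pe}^{-1/3})\right]. \tag{12}$$

It follows that $\lim_{\tau\to0}\tilde\sigma>\sigma_0$ for **every** force field that is not identically zero. In particular, ABPs and RTPs in any non-constant potential keep a finite arrow of time while their distribution converges to a Boltzmann weight. This contrasts with the $\tau^2$ law of AOUPs [2,4]. The effective-equilibrium regime is common to all three models, but its entropy production is not.

For conservative forces, $\sigma_{\rm odd}\to{\rm Pe}\,\langle\nabla^2V\rangle_0$. Positions therefore retain a fraction $(\mathcal J-1)/{\rm Pe}$ of this rate, which tends to $1/d$ at large Pe. A drift along the orientation changes the speed and can be detected. A transverse drift can be mistaken for a small rotation.

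### 3.3 Comparison with earlier results.

For an RTP in $d=1$ with $V=kx^2/2$, Knight and Pruessner [6] find, at leading order in $v_0$,

$$\tilde\sigma\simeq\left(\frac{v_0^2}{D}\right)^4\frac{\alpha k}{4(\alpha+k)^3(\alpha+3k)^2}.$$

For $k\tau\to0$ this becomes $k\,{\rm Pe}^4/4$, which is the first term of the effect found here. Equation (10) gives $k(\mathcal J-1)$ at all Pe.

A formal expansion, which is not used in our proofs, confirms the coefficient. In units $\tau=2D=1$, the leading nonlinear part of the score is the triple stochastic integral of $-4v_0^4e^{-(t_3-t_1)}$ over $t_1<t_2<t_3$. Its variance per unit time is $4v_0^8={\rm Pe}^4/4$.

Non-Gaussian noise has long been known to break TRS, even in linear dynamics [9,10]. Here the effect survives although the noise converges to a Gaussian white noise. Equation (10) also resembles the entropic anomaly of overdamped limits [11,12]. In that setting the excess entropy is carried by eliminated velocities, whereas here only positions are recorded, both before and after the limit.

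## 4. The $D\to0$ limit: TRS violations at arbitrary persistence

We now fix $v_0$, $\alpha$ and $\Gamma$, so that the steady state may be far from any Boltzmann weight. To retrace its path, particle $i$ would need a self-propulsion $-(\mathbf v_i+2\mathbf F_i)$. The hidden orientation can supply the required direction, but thermal noise must make up the mismatch in modulus. Appendix F proves that this mismatch gives the whole leading term.

**Result 3.** *There is a function $\omega(D)$, depending only on $d$, $v_0$, $\alpha$ and $\Gamma$ and vanishing as $D\to0$, such that for every $N$, every $\mathbf F$ and every $D\le1$,*

$$\left|D\tilde\sigma-\frac14\sum_i\Big\langle\big(|\mathbf v_i+2\mathbf F_i|-v_0\big)^2\Big\rangle\right|\le NM\,\omega(D). \tag{13}$$

The same cost of a speed mismatch appears in the escape action of Woillez et al. [13]. What Eq. (13) adds is that it governs the long-time relative entropy of the marginal path measures, including for interacting particles.

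Since $|\mathbf v_i+2\mathbf F_i|^2=v_0^2+4\mathbf F_i\cdot(\mathbf F_i+\mathbf v_i)$, each term is a function of the power that the force delivers to one particle. It vanishes for free particles and for stalled ones. In motility-induced phase separation, this suggests a microscopic counterpart of the concentration of entropy production at interfaces found in field theories [14].

## 5. Perspectives

Convergence to an equilibrium dynamics does not imply convergence of the entropy production, even when the recorded degrees of freedom are unchanged. For ABPs and RTPs, the discrepancy is the information about a drift that the fine structure of a trajectory carries beyond its net displacement.

Several questions remain open. We have no closed form for $\mathcal J$ at intermediate Pe, and the exponent $1/4$ in Eq. (8) is probably not optimal. For finite-range pair forces, applying our bounds in the thermodynamic limit requires a uniform bound on $M$, which we have not proved. Finally, hard-core interactions lie outside our smoothness assumptions.

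## Appendix A. Reversal identity

Let $\bar P$ and $\bar Q$ be the path measures of the positions with forces $\mathbf F$ and $-\mathbf F$. Both start from Lebesgue measure, with independent uniform orientations.

For fixed noise and orientations, the flow $\mathbf r(0)\mapsto\mathbf r(T)$ has Jacobian $\exp\int_0^T\nabla\cdot\mathbf F\,dt$. The reversed path solves Eq. (1) with force $-\mathbf F$, orientations $-\mathbf u_i(T-t)$ and noises $\mathbf W_i(T-t)-\mathbf W_i(T)$. These orientations and noises have the same joint law as the original ones. Changing variables from $\mathbf r(0)$ to $\mathbf r(T)$ gives

$$\bar P^R=e^{-\int_0^T\nabla\cdot\mathbf F\,dt}\,\bar Q. \tag{A1}$$

Let $p(\mathbf r|\mathbf u)$ be the stationary density of the positions given the orientations, and let $p(\mathbf r)$ be its marginal. We use the following known bound [15]. If a drift is measurable in time, bounded at the origin and Lipschitz in space, then the time-one transition density lies between two Gaussians centred on the deterministic flow. The constants depend only on these bounds, on $D$ and on the dimension.

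This applies to Eq. (1) conditionally on the orientation path. In $\mathbb R^d$, confinement also bounds the conditional second moment of $\mathbf r$, uniformly in that path. Hence

$$|\log p(\mathbf r|\mathbf u)|\le C(1+|\mathbf r|^2),$$

with $C$ independent of $\mathbf u$. On the torus, the right-hand side is simply a constant.

The density $p_*=dP/d\bar P$ is a conditional average of $p(\mathbf r(0)|\mathbf u(0))$, so that $|\log p_*|\le C(1+|\mathbf r(0)|^2)$. Since $Q=p(\mathbf r(0))\bar Q$, Eq. (A1) yields

$$\log\frac{dP}{dP^R}=\log\frac{dP}{dQ}+\int_0^T\nabla\cdot\mathbf F\,dt+\log p(\mathbf r(0))-\log p_*^R .$$

The last two terms have expectations bounded in $T$. This proves Eq. (5).

## Appendix B. Existence of the Fisher information rate

In Appendices B, C and E we use units in which $\tau=2D=1$, unless stated otherwise. Then $v_0^2=d\,{\rm Pe}/2$ and $\mathcal J=\lambda I$, where $\lambda=1+{\rm Pe}$.

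The orientation process is reversible and isotropic. Its spectral gap is one, and $\mathbb E[\mathbf u(t)|\mathbf u(0)]=e^{-t}\mathbf u(0)$. The law of $\mathbf u(1)$ given $\mathbf u(0)$ dominates a fixed multiple of the uniform law. The law of $\mathbf u(t)$ is therefore within $\theta(t)=Ce^{-ct}$ of uniform in total variation.

Define the score with revealed endpoints,

$$\mathbf S_L^c=\mathbb E[\mathbf W(L)\mid\mathbf Y_{[0,L]},\mathbf u(0),\mathbf u(L)],\qquad I_L^c=\mathbb E|\mathbf S_L^c|^2/d\le L .$$

We show that, for $L\ge1$,

$$IL-C\le I_L\le I_L^c\le IL+C. \tag{B1}$$

**Forgetting the endpoints.** We use a contraction argument of the kind familiar in filter stability [16]. Let an input $U$ produce an output $O$, and suppose that the output laws of any two inputs share a mass of at least $\beta>0$. Symmetrize over two independent inputs and use

$$|f(u)-g|^2+|f(u')-g|^2\ge\tfrac12|f(u)-f(u')|^2 .$$

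This gives $\mathbb E|f(U)-g(O)|^2\ge\frac\beta2{\rm Var}f(U)$ for every function $g$. Consequently,

$${\rm Var}\,\mathbb E[f(U)|O]\le(1-\beta/2)\,{\rm Var}f(U). \tag{B2}$$

Take $U=\mathbf u(s)$, and let $O$ consist of $\mathbf u(s-1)$ and the increments of $\mathbf Y$ on $[s-1,s]$. Two backward orientation paths can be coupled to end at the same point with probability bounded below. Given these paths, the two laws of $\mathbf Y$ are Brownian with drifts differing by at most $2v_0$, so their overlap is also bounded below. Thus $\beta>0$.

Let $\mathcal G_s$ be generated by the increments of $\mathbf Y$ on $[s,L]$, with or without $\mathbf u(L)$. For $s\le t\le L$, set $f_s=\mathbb E[\mathbf v(t)|\mathcal G_s,\mathbf u(s)]$. The Markov property gives $f_{s-1}=\mathbb E[f_s|\mathcal G_s,O]$. Applying (B2) conditionally on $\mathcal G_s$ gives

$$\mathbb E\,{\rm Var}(f_{s-1}|\mathcal G_{s-1})\le\mathbb E\,{\rm Var}(f_{s-1}|\mathcal G_s)\le(1-\beta/2)\,\mathbb E\,{\rm Var}(f_s|\mathcal G_s).$$

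Iterating from $s=\lfloor t\rfloor$ shows that revealing $\mathbf u(0)$ changes the conditional mean of $\mathbf v(t)$ by at most $Ce^{-ct}$ in $L^2$. This holds whether or not $\mathbf u(L)$ is known. By reversibility, revealing $\mathbf u(L)$ changes it by at most $Ce^{-c(L-t)}$. Since $\mathbf W(L)=\mathbf Y(L)-\int_0^L\mathbf v\,dt$, integration over $t$ gives

$$d\,(I_L^c-I_L)=\mathbb E|\mathbf S_L^c-\mathbf S_L|^2\le C. \tag{B3}$$

**Additivity.** Revealing an intermediate orientation increases the second moment of the score and splits it into two orthogonal terms. Hence $I^c_{L+L'}\le I_L^c+I_{L'}^c$, so that $I_L^c/L$ converges to its infimum $I$. By (B3), $I_L/L$ has the same limit, and $I_L\ge IL-C$.

For the reverse bound, consider one Cartesian component. Let $\Phi$ be the sum of the scores of $n$ consecutive windows of length $L$. Then

$$\mathbb E[\Phi S_{nL}]=\mathbb E[\Phi W(nL)]=nI_L .$$

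The score $S_L^c$ has zero mean given either endpoint orientation. By (B3), the conditional mean of $S_L$ given either endpoint is therefore bounded in $L^2$. The spectral gap then bounds the covariance of windows $j<k$ by $Ce^{-(k-j-1)L}$, so that $\mathbb E\Phi^2\le n(I_L+C)$. It follows that

$$I_{nL}\ge2\,\mathbb E[\Phi S_{nL}]-\mathbb E\Phi^2\ge n(I_L-C).$$

Letting $n\to\infty$ gives $I_L\le IL+C$. With (B3), this proves (B1).

## Appendix C. Proof of Eq. (8)

Set $\mathbf Z_i(t)=\mathbf r_i(t)-\mathbf r_i(0)+\int_0^t\mathbf F_i\,ds$, using unwrapped displacements on the torus. Given $\mathbf r(0)$, the paths $\mathbf r$ and $\mathbf Z$ determine each other causally. Under $Q$, the $\mathbf Z_i$ are independent free trajectories. Under $P$,

$$d\mathbf Z_i=(\mathbf v_i+\mathbf h_i)\,dt+d\mathbf W_i,\qquad\mathbf h_i=2\mathbf F_i .$$

Cut time into cells of length $\Lambda=\ell+L$, where $1\le\ell\le L$. Each cell consists of a gap of length $\ell$ followed by a window of length $L$. Let $\bar{\mathbf h}_i$ be the value of $\mathbf h_i$ at the start of the cell. Fix $0<\delta\le1$ and write

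$$a_i=|\bar{\mathbf h}_i|\sqrt\Lambda,\qquad\theta=\theta(\ell),\qquad\mathcal V_i=\int_0^\Lambda\langle|\mathbf h_i(t)-\mathbf h_i(0)|^2\rangle\,dt .$$

Condition on the positions and orientations at the start of a cell, and let $R$ be the law obtained by freezing each $\mathbf h_i$ at $\bar{\mathbf h}_i$. This law is a product over particles. Girsanov's theorem bounds the mean of $H(P|R)$ on the cell by $\frac12\sum_i\mathcal V_i$. For the marginals on particle $i$, it gives the bound $\frac12\mathcal V_i$.

We also need an expansion for a free trajectory observed through any data $\mathcal O$ on an interval of length $t$. Adding a constant drift $\mathbf h$ produces the likelihood ratio $\rho=\mathbb E[e^{\mathbf h\cdot\mathbf W(t)-|\mathbf h|^2t/2}|\mathcal O]$. Let $\mathbf S=\mathbb E[\mathbf W(t)|\mathcal O]$. Conditional expectation contracts $L^4$, so for $|\mathbf h|\sqrt t\le a\le1$,

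$$\|\mathbf h\cdot\mathbf S\|_4\le Ca,\qquad\|\rho-1-\mathbf h\cdot\mathbf S\|_4\le Ca^2. \tag{C1}$$

**Upper bound.** Reveal all orientations at both ends of every gap and window. This can only increase the relative entropy. The chain rule and the Markov property then split it into identical cell contributions and a finite initial term.

Within a cell, apply the entropy inequality $\mathbb E_Pf\le H(P|R)+\log\mathbb E_Re^f$ to $f=\delta\log(dR/dQ)$. This gives the standard Rényi-type bound [17]

$$H(P|Q)\le\Big(1+\frac1\delta\Big)H(P|R)+\sum_i\frac1\delta\log\mathbb E_Q\,\rho_i^{1+\delta}, \tag{C2}$$

where $\rho_i$ is the likelihood ratio of the recorded data of particle $i$ under the drift $\bar{\mathbf h}_i$. For $x\ge-1$,

$$(1+x)^{1+\delta}\le1+(1+\delta)x+\tfrac12\delta(1+\delta)x^2+\delta|x|^3 .$$

For $a_i\le1$, this inequality and (C1) give

$$\frac1\delta\log\mathbb E_Q\,\rho_i^{1+\delta}\le\frac{1+\delta}2\,\mathbb E_Q(\bar{\mathbf h}_i\cdot\mathbf S)^2+Ca_i^3 .$$

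The bound also holds for $a_i>1$, because Jensen's inequality bounds the left-hand side by $(1+\delta)a_i^2/2$.

The score $\mathbf S$ is the sum of orthogonal gap and window terms. The gap contributes at most $|\bar{\mathbf h}_i|^2\ell$. The orientation at the start of the window is within $\theta$ of uniform, so the window contributes at most $|\bar{\mathbf h}_i|^2(I_L^c+\theta L)$. Therefore

$$\frac{K_{n\Lambda}}n\le\sum_i\left[\frac{1+\delta}2(I_L^c+\ell+\theta L)\langle|\mathbf h_i|^2\rangle+C\langle a_i^3\rangle+\frac{\mathcal V_i}\delta\right]+O(1/n). \tag{C3}$$

**Lower bound.** In each cell, evaluate the free score $\mathbf S_L$ on the increments of $\mathbf Z_i$ in the window. Let $\phi_i$ be $\bar{\mathbf h}_i\cdot\mathbf S_L$ clipped to $[-1,1]$. It depends on positions only.

Whatever the initial orientation, the law of the window is within $\theta$ of the stationary free law under $Q$. Under $R$, it is within $\theta$ of the stationary law with drift $\bar{\mathbf h}_i$. Clipping changes a number $x$ by at most $|x|^3$. Equation (C1) thus gives

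$$\log\mathbb E_Qe^{\phi_i}\le\psi_i:=\tfrac12|\bar{\mathbf h}_i|^2I_L+C(a_i^3+\theta),$$

$$\mathbb E_R\phi_i\ge|\bar{\mathbf h}_i|^2I_L-C(a_i^3+\theta),\qquad\mathbb E_R\phi_i^2\le C(a_i^2+\theta).$$

For $a_i>1$, these bounds follow directly from $|\phi_i|\le1$.

The particles are conditionally independent under $Q$. Successive conditioning therefore shows that $\exp\sum(\phi_i-\psi_i)$, with the sum over particles and cells, has $Q$-mean at most one. The entropy inequality gives

$$K_{n\Lambda}\ge n\sum_i\mathbb E_P[\phi_i-\psi_i].$$

It remains to compare $P$ with $R$. Let $P_i$ and $R_i$ be their marginals on particle $i$, and let $d_H^2=\int(\sqrt{dP_i}-\sqrt{dR_i})^2\le H(P_i|R_i)$. The Cauchy–Schwarz inequality and $|\phi_i|\le1$ imply

$$|\mathbb E_P\phi_i-\mathbb E_R\phi_i|\le d_H\Big(2\sqrt{\mathbb E_R\phi_i^2}+d_H\Big)\le\delta\,\mathbb E_R\phi_i^2+\Big(1+\frac1\delta\Big)d_H^2 .$$

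Hence

$$\frac{K_{n\Lambda}}n\ge\sum_i\left[\frac{I_L}2\langle|\mathbf h_i|^2\rangle-C\langle\delta a_i^2+a_i^3+\theta\rangle-\frac{\mathcal V_i}\delta\right]. \tag{C4}$$

**Choice of scales.** In the original units, $v_0\le C\tau^{-1/2}$. Itô's formula and stationarity then give

$$\langle|\mathbf F_i(t)-\mathbf F_i(0)|^2\rangle\le C(t^2/\tau+t)\langle g_i^2\rangle .$$

Set $\epsilon=\sqrt\tau$. In rescaled units, we obtain $|\mathbf h_i|\le C\epsilon g_i$ and $\mathcal V_i\le C\Lambda\epsilon^4L^2\langle g_i^2\rangle$.

Combine (B1), (C3) and (C4), and note that $K_T$ increases with $T$. Every limit point of $K_T/T$ then differs from $\frac I2\sum_i\langle|\mathbf h_i|^2\rangle$ by at most

$$CNM\left[\epsilon^2\Big(\delta+\frac\ell L+\epsilon\sqrt L+\frac{\epsilon^2L^2}\delta\Big)+\theta\right].$$

Choose $L=\epsilon^{-1/2}$ and $\delta=\epsilon^{1/2}$, and take $\ell$ proportional to $\log(1/\epsilon)$ so that $\theta\le C\epsilon^3$. The error is at most $CNM\epsilon^{5/2}\log(1/\epsilon)$. Restoring units divides rates by $\epsilon^2$, and Eq. (5) yields Eq. (8).

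## Appendix D. Steady-state averages

We work in the original units. Let $\mathcal A=\sum_j[(\mathbf F_j+\mathbf v_j)\cdot\nabla_j+D\nabla_j^2]$. If $q(\mathbf u)$ is an eigenfunction of the orientational generator with eigenvalue $-\gamma$, stationarity gives

$$\gamma\langle qf\rangle=\langle q\,\mathcal Af\rangle$$

for smooth functions $f(\mathbf r)$. Apply this first to $q=u_i^a$, for which $\gamma=1/\tau$. Apply it again to $q=u_i^au_j^b-\delta_{ij}\delta_{ab}/d$, for which $\gamma\ge1/\tau$. Using $\tau v_0^2=dD_a$, we obtain

$$\big|\langle\mathbf v_i\cdot\mathbf F_i\rangle-D_a\langle\nabla_i\cdot\mathbf F_i\rangle\big|\le C\sqrt\tau\,\langle g_i\rangle. \tag{D1}$$

For $\mathbf F=-\nabla V$, the relation $\langle\mathcal AV\rangle=0$ and (D1) give

$$\langle|\mathbf F|^2\rangle=D_{\rm eff}\langle\nabla^2V\rangle+O(NM\sqrt\tau).$$

Together with Eq. (8), this proves Eq. (9).

Now fix $N$ and $\mathbf F$. On the torus, $M$ is trivially bounded. In $\mathbb R^d$, set $\tilde{\mathbf r}=\mathbf r+\tau\mathbf v$. Then $\tilde{\mathbf r}-\int\mathbf F\,dt$ is a martingale whose jumps and predictable quadratic variation per unit time are bounded. By confinement, the full generator applied to $|\tilde{\mathbf r}|^4$ is at most $C-c|\tilde{\mathbf r}|^4$. Thus $\langle|\mathbf r|^4\rangle$ and $M$ stay bounded, both as $\tau\to0$ and as $D\to0$.

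Finally, repeat the derivation of (D1) with $\nabla_if$ in place of $\mathbf F_i$, for a smooth compactly supported $f$. This gives

$$\langle\mathbf F\cdot\nabla f+D_{\rm eff}\nabla^2f\rangle=O(\sqrt\tau).$$

A probability measure that annihilates the generator of this well-posed diffusion on all such functions is invariant [18, Theorem 4.9.17], and the invariant law is unique. The steady states therefore converge weakly to it. The fourth-moment bound gives convergence of the averages in Eq. (8), which proves Eq. (10).

## Appendix E. Bounds on $\mathcal J$

Let $\boldsymbol\xi_k$ be the increments of $\mathbf Y$ over $n$ consecutive intervals of length $\Delta$, and let $T=n\Delta$. Write $\boldsymbol\xi=\mathbf A+\mathbf W(\Delta)$ for the first increment, where $\mathbf A=\int_0^\Delta\mathbf v\,dt$. Non-bold symbols denote first Cartesian components. For a polynomial $f$ and $\Phi=\sum_kf(\boldsymbol\xi_k)$, Gaussian integration by parts gives

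$$\mathbb E[\Phi S_T]=\mathbb E[\Phi W(T)]=n\Delta\,\mathbb E\,\partial_1f(\boldsymbol\xi). \tag{E1}$$

**Proof of Eq. (11).** The upper bound follows from $I_L\le L$. For the lower bound, set $X_T=S_T-Y(T)/\lambda$. Since $\mathbb E[S_TY(T)]=T$ and $\mathbb EY(T)^2=\lambda T+O(1)$,

$$\mathbb EX_T^2=\frac{\mathcal J-1}\lambda\,T+O(1). \tag{E2}$$

Take $f=\xi^3$ and set $B=\xi+2v(0)$. Reversibility and the exponential relaxation of the mean orientation give

$$\mathbb E[\Phi Y(T)]=n\,\mathbb E[\xi^3B]+O(1),\qquad\mathbb E[\xi B]=\lambda\Delta .$$

With (E1), this yields

$$\mathbb E[\Phi X_T]=-\frac{n\chi}\lambda+O(1),\qquad\chi=\mathbb E[\xi^3B]-3\,\mathbb E[\xi^2]\,\mathbb E[\xi B].$$

The number $\chi$ is a joint fourth cumulant, so the independent Gaussian noise drops out of it. The fourth cumulant of one component of $\mathbf u$ is $-6/[d^2(d+2)]$. As $\Delta\to0$, we therefore have

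$$\chi=-v_0^4\Delta^3\left[\frac{12}{d^2(d+2)}+o(1)\right].$$

Fix $\Delta$, independently of Pe, so that the bracket is positive. Then $|\chi|\ge c\,{\rm Pe}^2$. By parity $\mathbb E\Phi=0$, and the spectral gap gives $\mathbb E\Phi^2\le C\lambda^3n$ with $C$ independent of Pe. The Cauchy–Schwarz inequality and (E2) yield $\mathcal J-1\ge c\,{\rm Pe}^4/\lambda^4$.

**Lower bound in Eq. (12).** Take $\Delta=v_0^{-4/3}$ and $b=v_0\Delta$, so that $b^2=\Delta/b^2=v_0^{-2/3}$. Choose

$$f(\boldsymbol\xi)=[\,|\boldsymbol\xi|^2-b^2-(d+2)\Delta\,]\,\xi .$$

Its average over the thermal noise is $m(\mathbf A)=(|\mathbf A|^2-b^2)A$. We have $|\mathbf A|\le b$. Given either endpoint orientation, the mean of $b^2-|\mathbf A|^2$ is at most $b^2\Delta$. Hence

$$\mathbb E\,\partial_1f=\frac{2b^2}d[1+O(\Delta)].$$

Given the orientations, the terms of $\Phi$ are independent. By the Hermite expansion, their mean conditional variance is

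$$\Delta\,\mathbb E|\nabla m|^2+O(b^2\Delta^2+\Delta^3)=\frac{4b^4\Delta}d\left[1+O(v_0^{-2/3})\right].$$

Furthermore, $\mathbb Em=0$ and $\mathbb Em^2\le b^6\Delta$. The mean of $m$ given either endpoint is at most $b^3\Delta$ in modulus. The spectral gap then gives ${\rm Var}\sum_km(\mathbf A_k)\le Cnb^6\Delta$.

Inserting these estimates and (E1) into $I_T\ge\mathbb E[\Phi S_T]^2/\mathbb E\Phi^2$ yields $I\ge1/d-Cv_0^{-2/3}$.

**Upper bound in Eq. (12).** We absorb part of a drift $h\mathbf e_1$ into a modified orientation path $\mathbf u^h$. Suppose that $v_0(\mathbf u^h-\mathbf u)=h\mathbf w+O(h^2)$ uniformly. By (C1), the relative entropy between the drifted and free trajectories is $h^2I_T/2+o(h^2)$. Revealing the modified orientations and applying Girsanov's theorem gives

$$\frac{h^2}2I_T\le H({\rm law}\,\mathbf u^h\,|\,{\rm law}\,\mathbf u)+\frac{h^2}2\int_0^T\mathbb E|\mathbf e_1-\mathbf w|^2dt+o(h^2). \tag{E3}$$

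If $\Gamma=0$, transport $\mathbf u(t)$ for a time $h/v_0$ along the tangent vector field $\mathbf w=\mathbf e_1-u\,\mathbf u$. Only the initial and post-tumble distributions change, each by a relative entropy $O(h^2/v_0^2)$. Since $\mathbb E|\mathbf e_1-\mathbf w|^2=\mathbb Eu^2=1/d$, we obtain $I\le1/d+Cv_0^{-2}$.

If $\Gamma>0$, define

$$\bar{\mathbf u}(t)=\frac1\Delta\int_0^te^{-(t-s)/\Delta}\mathbf u(s)\,ds,\qquad\Omega=\mathbf e_1\bar{\mathbf u}^\top-\bar{\mathbf u}\,\mathbf e_1^\top,\qquad\mathbf u^h=e^{h\Omega/v_0}\mathbf u .$$

Then $\mathbb E|\mathbf u-\bar{\mathbf u}|^2\le C(\Delta+e^{-t/\Delta})$ and $\mathbf w=\mathbf e_1-u\,\mathbf u+O(|\mathbf u-\bar{\mathbf u}|)$. Tumbles and rotational diffusion are invariant under rotations. The process $\mathbf u^h$ therefore follows the original orientational dynamics with an additional adapted drift of size at most $C|h||\mathbf u-\bar{\mathbf u}|/(v_0\Delta)$. Its long-time entropy cost is at most $Ch^2/(\Gamma v_0^2\Delta)$ per unit time. Equation (E3) gives

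$$I\le\frac1d+C\sqrt\Delta+\frac C{v_0^2\Delta}.$$

The choice $\Delta=v_0^{-4/3}$ completes the proof of Eq. (12).

## Appendix F. Proof of Eq. (13)

We return to the original units. Relative to Brownian motion with diffusivity $D$, a free trajectory has density

$$G(\mathbf X)=\mathbb E'\exp\left(\frac{v_0}{2D}\int_0^T\mathbf u'\cdot d\mathbf X-\frac{v_0^2T}{4D}\right),$$

where $\mathbb E'$ averages over an independent stationary orientation path $\mathbf u'$. Define $\mathbf Z_i$ and $\mathbf h_i$ as in Appendix C, and set $\mathbf Y_i=\mathbf Z_i-\int\mathbf h_i\,dt$. Girsanov's theorem gives

$$\frac{d\bar P}{d\bar Q}=\prod_i\frac{G(\mathbf Y_i)}{G(\mathbf Z_i)}\exp\left(\frac1{2D}\int\mathbf h_i\cdot d\mathbf Z_i-\frac1{4D}\int|\mathbf h_i|^2dt\right).$$

Using the boundary estimates of Appendix A, we obtain

$$K_T=\sum_i\left[\langle\log G(\mathbf Y_i)\rangle-\langle\log G(\mathbf Z_i)\rangle+\frac T{4D}\big\langle|\mathbf v_i+\mathbf h_i|^2-v_0^2\big\rangle\right]+O(1). \tag{F1}$$

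Let $d\mathbf X=\mathbf w\,dt+\sqrt{2D}\,d\mathbf W_i$, where $\mathbf w$ is either $\mathbf v_i$ or $\mathbf v_i+\mathbf h_i$. We claim that

$$\limsup_{T\to\infty}\left|\frac DT\langle\log G(\mathbf X)\rangle-\frac{v_0}2\langle|\mathbf w|\rangle+\frac{v_0^2}4\right|\le\omega(D)\langle g_i^3\rangle, \tag{F2}$$

for a function $\omega$ as in Result 3. Inserting (F2) into (F1) and then into Eq. (5) proves Eq. (13), since $D|\langle\nabla\cdot\mathbf F\rangle|\le CDNM$.

Both halves of (F2) use blocks of length $\Delta$. A final incomplete block contributes only $O(1)$. We set $\kappa=v_0/\sqrt{2D}$.

**Upper bound.** Use $\mathbf u'\cdot\mathbf w\le|\mathbf w|$, and let $\bar{\mathbf u}'$ be the value of $\mathbf u'$ at the start of each block. Then

$$\kappa\int\bar{\mathbf u}'\cdot d\mathbf W_i\le\kappa\sum_k|\mathbf W_i((k+1)\Delta)-\mathbf W_i(k\Delta)|,$$

and the right-hand side has mean at most $\kappa T\sqrt{d/\Delta}$. By Jensen's inequality, the Gaussian average over $\mathbf W_i$ and isotropy, the remaining noise term contributes at most

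$$\frac T\Delta\log\mathbb E'\exp\left(\frac{\kappa^2}2\int_0^\Delta|\mathbf u'(s)-\mathbf u'(0)|^2ds\right).$$

Choose $\Delta=\zeta/\kappa^2$ with $\zeta$ fixed. The exponent is bounded by $2\zeta$ and tends to zero in probability as $D\to0$. The two noise contributions therefore total at most $\kappa^2T[\sqrt{d/\zeta}+o(1)]$. Since $D\kappa^2=v_0^2/2$ and $\zeta$ is arbitrary, this proves the upper half of (F2).

**Lower bound.** Fix $\Delta,\eta\in(0,1)$. Let $\mathbf n_k$ be the direction of $\mathbf w(k\Delta)$, chosen arbitrarily if this vector vanishes. Generate $\mathbf u'$ block by block, conditioning on block $k$ on the event

$$\int_{k\Delta}^{(k+1)\Delta}|\mathbf u'-\mathbf n_k|\,dt\le\eta\Delta .$$

This event has probability at least $c(\eta,\Delta)>0$, uniformly in the initial and target directions. Indeed, it suffices to reach a small neighbourhood of $\mathbf n_k$ early in the block and to stay close to it. The resulting law $\mu$ has relative entropy at most $\log(1/c)$ per block with respect to the original law of $\mathbf u'$.

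The construction does not anticipate $\mathbf W_i$, so the stochastic integral has zero mean. For $t\le\Delta$ and $D\le1$, Itô's formula gives

$$\langle|\mathbf w(t)-\mathbf w(0)|\rangle\le C\sqrt\Delta\,\langle g_i^3\rangle .$$

The entropy inequality, applied to $\mathbb E'$ with the trial law $\mu$, then yields

$$\liminf_{T\to\infty}\frac DT\langle\log G(\mathbf X)\rangle\ge\frac{v_0}2\langle|\mathbf w|\rangle-\frac{v_0^2}4-C(\eta+\sqrt\Delta)\langle g_i^3\rangle-\frac D\Delta\log\frac1c .$$

Taking $D\to0$ and then $\eta,\Delta\to0$ proves the lower half of (F2).
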